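\documentclass[reqno,12pt]{amsproc}
\usepackage[margin=.925in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\K}{\mathbb{F}}
\newcommand{\Int}{\mathbf{I}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Req}{\mathbf{Rep}_{\mathrm{eq}}}
\newcommand{\T}[2]{\mathbf{T}[#1;#2]}
\newcommand{\Nrk}{N_{\mathrm{rk}}}
\newcommand{\Nint}{N_{\mathrm{int}}}
\newcommand{\Nnf}{N_{\mathrm{nf}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\udim}{\underline{dim}}
\DeclareMathOperator{\Hom}{Hom}
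\DeclareMathOperator{\Ext}{Ext}

\title{How Many Central Charges Does a Persistence Module Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Harder-Narasimhan types along one central charge per vertex are known to determine the rank invariant, and cubically many central charges are known to classify nestfree ladder persistence modules. We find the optimal orders of growth in both statements. Our results are: (1) the rank invariant over a poset of width $w$ is determined by $w$ central charges, which is optimal up to a factor $2^d$ on every $d$-dimensional grid; (2) interval-decomposable ladder modules of length $\ell$ are classified by $\ell+1$ central charges, and also by a single non-standard stability condition; (3) on grids of length $\ell$ and fixed height $m$, the least number of central charges which classify interval-decomposable modules has order exactly $\ell^m/\log\ell$, and for nestfree ladder modules it has order exactly $\ell/\log\ell$; and (4) on square grids of side $n$ this number is $4^{n+O(\log^2n)}$, while on $d$-dimensional cubes it is $2^{\Theta(n^{d-1})}$.
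\end{abstract}

\maketitle

\section{Introduction}

Harder and Narasimhan \cite{HN} showed that each vector bundle on a curve is assembled canonically from semistable pieces. Through the work of King \cite{King} and Reineke \cite{Reineke}, their filtration became a basic tool in the study of quiver representations. There it depends on a choice of real weights on the vertices, and each choice yields a discrete invariant, called the HN type.

Fersztand, Jacquard, Nanda and Tillmann \cite{FJNT} applied these invariants to multiparameter persistence. They proved that the HN types along the indicator functions of all vertices, which together form the \emph{skyscraper invariant}, refine the rank invariant of Carlsson and Zomorodian \cite{CZ}. They also proved that finitely many HN types classify nestfree ladder modules, and that a single one does not once the length is at least four. The published version \cite{FJNT2} extends this to interval-decomposable ladder modules; see also the theses \cite{Fthesis,Jthesis}. Metric stability and algorithms were subsequently treated in \cite{Fstab,FJ}. Since each choice of weights requires a separate filtration to be computed, it is natural to ask how many choices are really necessary. That question is the subject of this paper.

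\subsection*{Outline and summary of results}
Let $Q$ be a finite acyclic quiver, with its vertex set $Q_0$ partially ordered by the existence of paths. A \emph{central charge} is a function $\alpha:Q_0\to\bbR$. It gives each nonzero representation $V$ the slope
\begin{equation}\label{eq:slope}
\mu_\alpha(V)=\frac{\sum_x\alpha(x)\dim V_x}{\sum_x\dim V_x},
\end{equation}
and hence an HN type $\T V\alpha$. The persistence modules over $Q_0$ are the \emph{equalised} representations, in which parallel paths induce equal maps. The rank invariant of such a module lists the ranks of its maps $V_{x\le y}$.

Write $\Nrk(Q)$ for the least size of a set of central charges whose HN types determine the rank invariant of every equalised representation. Theorem A of \cite{FJNT} gives $\Nrk(Q)\le|Q_0|$. In Section \ref{sec:rank} we replace $|Q_0|$ by the \emph{width} $w(Q)$, which is the largest size of an antichain.

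\begin{theorem*}[\textbf{A}]
We have $\Nrk(Q)\le w(Q)$, and equality occurs for some quiver of each width. If $Q$ is a $d$-dimensional grid, then $2^{-d}w(Q)\le\Nrk(Q)\le w(Q)$.
\end{theorem*}

A set of central charges is \emph{complete} on a class of modules if its HN types separate the isomorphism classes. Let $\Nint(Q)$ be the least size of a complete set on interval-decomposable modules, and let $\Nnf(\ell)$ be the corresponding number for nestfree ladder modules of length $\ell$. Theorem D of \cite{FJNT} and the closing remark of that paper give
\[
2\le\Nnf(\ell)\le\frac{2\ell^3+3\ell^2+13\ell+12}{6}\qquad(\ell\ge4),
\]
and the remark asks whether the upper bound is optimal. We know of no earlier improvement on either side. Two short arguments in Section \ref{sec:ladder} show that the answer is no, and that the lower bound depends on the choice of denominator in \eqref{eq:slope}.

\begin{theorem*}[\textbf{B}]
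Interval-decomposable ladder modules of length $\ell$ admit a complete set of $\ell+1$ central charges. If the denominator of \eqref{eq:slope} may carry positive weights, then a single HN type is complete on these modules.
\end{theorem*}

Our main result, proved in Section \ref{sec:strip}, gives the exact order of growth, which turns out to be slightly sublinear. Let $Q(\ell,m)$ denote the grid with $\ell+1$ columns and $m+1$ rows, so that $Q(\ell,1)$ is the ladder.

\begin{theorem*}[\textbf{C}]
For each fixed $m\ge1$, as $\ell\to\infty$ we have
\[
\Nint(Q(\ell,m))=\Theta_m\Big(\frac{\ell^m}{\log\ell}\Big)
\qquad\text{and}\qquad
\Nnf(\ell)=\Theta\Big(\frac{\ell}{\log\ell}\Big).
\]
\end{theorem*}

Finally, in Section \ref{sec:large} we let all sides of the grid grow.

\begin{theorem*}[\textbf{D}]
Uniformly for $\ell,m\ge1$, we have
\[
\binom{\ell+m}{m}\,2^{-O(\log^2(\ell+m))}\le\Nint(Q(\ell,m))\le(\ell+m+1)^2\binom{\ell+m}{m}.
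\]
For fixed $d\ge2$, the grid $Q$ on $\{0,\dots,n\}^d$ satisfies $\Nint(Q)=2^{\Theta_d(n^{d-1})}$ as $n\to\infty$.
\end{theorem*}

The ground field $\K$ is arbitrary, all representations are finite-dimensional, and logarithms have base $2$.

\section{HN types of equalised representations}\label{sec:prelim}

In this section we fix notation and prove one criterion for completeness and two obstructions to it.

\subsection{Slopes and filtrations}
We use the following standard facts; see \cite{Reineke} and \cite[Section 2]{FJNT}. A nonzero representation is \emph{$\alpha$-semistable} if no nonzero subrepresentation has larger slope, and \emph{$\alpha$-stable} if all nonzero proper ones have smaller slope. Each $V$ has a unique filtration, its HN filtration, whose factors are semistable with strictly decreasing slopes. The \textbf{HN type} $\T V\alpha:\bbR\to\bbN^{Q_0}$ sends $\lambda$ to the dimension vector of the factor of slope $\lambda$, or to zero if there is none. It is additive over direct sums.

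Let $\mu^+(V)$ be the largest slope of a nonzero subrepresentation of $V$, and $\mu^-(V)$ the smallest slope of a nonzero quotient, with $\mu^\pm(0)=\mp\infty$. By considering images we get
\begin{equation}\label{eq:hom}
\Hom(V,W)\ne0\quad\Longrightarrow\quad\mu^-(V)\le\mu^+(W).
\end{equation}
Let $V^\lambda$ be the step of the HN filtration made up of the factors of slope greater than $\lambda$. It is the unique subrepresentation satisfying
\begin{equation}\label{eq:torsion}
\mu^-(V^\lambda)>\lambda\ge\mu^+(V/V^\lambda).
\end{equation}
Every morphism $V\to W$ maps $V^\lambda$ into $W^\lambda$. Knowing $\T V\alpha$ is equivalent to knowing $\udim V^\lambda$ for all $\lambda$.

The equalised representations form a category $\Req(Q)$ which is closed under subquotients. It is the module category of the incidence algebra of the poset $Q_0$.

\subsection{Interval modules}
An \textbf{interval} is a nonempty, convex and connected subset $I\subset Q_0$. The module $\Int[I]$ equals $\K$ on $I$ and $0$ elsewhere, with identity maps inside $I$. Direct sums of such modules are called \emph{interval-decomposable}. We often write $I$ for $\Int[I]$.

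Subrepresentations of $I$ correspond to up-sets $U$ of the poset $I$, and the slope of $U$ is $\alpha(U)/|U|$, where $\alpha(U)=\sum_{x\in U}\alpha(x)$. Thus, with $\theta=\alpha-\mu_\alpha(I)$, the interval $I$ is stable exactly when $\theta(U)<0$ for all nonempty proper up-sets $U$. The next lemma abstracts the descending induction of \cite[Section 6.2]{FJNT}.

\begin{lemma}\label{lem:cover}
If each interval is stable along some member of a finite set $A$ of central charges, then $\Nint(Q)\le|A|$.
\end{lemma}
\begin{proof}
Stability of an interval is an open condition on $\alpha$. After moving the members of $A$ slightly to avoid finitely many hyperplanes, we may therefore assume that each of them gives distinct slopes to distinct nonempty subsets of $Q_0$.

Suppose that integers $r_J$, not all zero, satisfy $\sum_Jr_J\T J\alpha=0$ for all $\alpha\in A$. Choose $I$ maximal under inclusion with $r_I\ne0$, and choose $\alpha\in A$ along which $I$ is stable. An HN factor of $J$ with slope $\mu_\alpha(I)$ has support $I$, which forces $J\supset I$. Evaluating the relation at this slope gives $r_I=0$, a contradiction.
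\end{proof}

\begin{lemma}\label{lem:dim}
Let $\mathcal F$ be a set of intervals. Suppose that for every $\alpha$ there are at most $s$ intervals which are $\alpha$-stable and contained in a member of $\mathcal F$. Then $\Nint(Q)\ge|\mathcal F|/s$.
\end{lemma}
\begin{proof}
Refining the HN filtration of $I\in\mathcal F$ to one with stable factors expresses $\T I\alpha$ as a sum of HN types of stable intervals $J\subset I$. So the functions $\T I\alpha$ with $I\in\mathcal F$ span a $\bbQ$-vector space of dimension at most $s$. If $A$ is complete, then the tuples $(\T I\alpha)_{\alpha\in A}$ are linearly independent over $\bbQ$. Hence $|\mathcal F|\le s|A|$.
\end{proof}

\subsection{Almost split sequences}
We recall from \cite[Chapter IV]{ASS} that each indecomposable non-projective module $M$ over a finite-dimensional algebra has an \emph{almost split sequence}
\[
0\to\tau M\to E\to M\to0.
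\]
This sequence does not split, every map to $M$ other than a split epimorphism lifts to $E$, and every map from $\tau M$ other than a split monomorphism extends to $E$. The indecomposable module $\tau M$ is the kernel of the map obtained from a minimal projective presentation of $M$ by the Nakayama functor, which replaces the projective at each vertex by the injective at that vertex.

Diaz, Gilbert and Kinser \cite{DGK} characterised total stability for Dynkin quivers by inequalities $\mu(\tau M)<\mu(M)$. We need a related statement which makes no stability assumption.

\begin{lemma}\label{lem:AR}
Consider an almost split sequence in $\Req(Q)$. If $\T E\alpha\ne\T{\tau M\oplus M}\alpha$, then $\mu^+(\tau M)<\mu^-(M)$.
\end{lemma}
\begin{proof}
Choose $\lambda$ with $\udim E^\lambda\ne\udim(\tau M)^\lambda+\udim M^\lambda$.

Suppose that $M^\lambda\ne M$. Then the inclusion of $M^\lambda$ lifts to $E$, so its preimage $E'\subset E$ is isomorphic to $\tau M\oplus M^\lambda$. As $E^\lambda\subset E'$, we obtain from \eqref{eq:torsion} that $E^\lambda=(E')^\lambda\simeq(\tau M)^\lambda\oplus M^\lambda$. This contradicts the choice of $\lambda$.

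Suppose that $U=(\tau M)^\lambda$ is nonzero. Then $\tau M\to\tau M/U$ extends to $E$, so $E/U\simeq(\tau M/U)\oplus M$. As $U\subset E^\lambda$, we obtain $E^\lambda/U=(E/U)^\lambda\simeq M^\lambda$, again a contradiction. Therefore $\mu^+(\tau M)\le\lambda<\mu^-(M)$.
\end{proof}

\section{HN types and the rank invariant}\label{sec:rank}

Here we prove Theorem A. Let $\delta_x$ be the indicator function of a vertex $x$. By \cite[Proposition 3.3]{FJNT}, the HN filtration along $\delta_x$ passes through the subrepresentation generated by $V_x$. We first show that one central charge can do this work for a whole chain.

\begin{prop}\label{prop:chain}
Let $x_1<\dots<x_n$ be a chain in $Q_0$, put $K=|Q_0|+1$, and let $\alpha=\sum_iK^{-i}\delta_{x_i}$. For every $V\in\Req(Q)$, every $k$ and every $y\ge x_k$, we have
\[
\operatorname{rank}V_{x_k\le y}=\dim(V^\lambda)_y,\qquad\text{where }\lambda=K^{-k-1}.
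\]
\end{prop}
\begin{proof}
Let $U\subset V$ be generated by $V_{x_1},\dots,V_{x_k}$. Any nonzero quotient $Y$ of $U$ is equalised and generated at these vertices, so $\dim Y_v\le\sum_{i\le k}\dim Y_{x_i}$ for all $v\in Q_0$. Thus $\mu_\alpha(Y)\ge K^{-k}/|Q_0|>\lambda$. On the other hand $V/U$ vanishes at $x_1,\dots,x_k$, so $\mu^+(V/U)\le\lambda$. Hence $U=V^\lambda$ by \eqref{eq:torsion}. For $i\le k$ the map $V_{x_i\le y}$ factors through $V_{x_k\le y}$, so $U_y$ is the image of the latter map.
\end{proof}

\begin{prop}\label{prop:antichain}
If $\{x_1,\dots,x_k\}$ and $\{y_1,\dots,y_k\}$ are antichains of size $k$ with $x_i<y_j$ for all $i,j$, then $\Nrk(Q)\ge k$.
\end{prop}
\begin{proof}
Let $H_i=\Int[\{v\mid v\ge x_i,\ v\not\ge y_i\}]$; these are hook modules, as in \cite{BOO}. The module $H_i$ is the cokernel of the inclusion of the projective at $y_i$ into the projective at $x_i$. Therefore
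\[
\Hom(H_i,V)\simeq\ker V_{x_i\le y_i}\qquad\text{and}\qquad\tau H_i\simeq\Int[\{v\mid v\le y_i,\ v\not\le x_i\}].
\]
Let $E_i$ be the middle term of the almost split sequence ending at $H_i$. Since this sequence does not split, $\dim\Hom(H_i,E_i)<\dim\Hom(H_i,\tau H_i\oplus H_i)$. So $E_i$ and $\tau H_i\oplus H_i$, which have equal dimension vectors, have different rank invariants. By Lemma \ref{lem:AR}, a set which determines the rank invariant must contain, for each $i$, a central charge with $\mu^+(\tau H_i)<\mu^-(H_i)$.

For $i\ne j$ the support of $\tau H_j$ contains $x_i$ but not $y_i$, so $\Hom(H_i,\tau H_j)\ne0$. If one central charge served both $i$ and $j$, then \eqref{eq:hom} would give the impossible chain
\[
\mu^-(H_i)\le\mu^+(\tau H_j)<\mu^-(H_j)\le\mu^+(\tau H_i)<\mu^-(H_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
By Dilworth's theorem \cite{Dilworth}, $Q_0$ is a union of $w(Q)$ chains, so Proposition \ref{prop:chain} gives the upper bound. Equality holds when $Q_0$ consists of just the two antichains in Proposition \ref{prop:antichain}.

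The grid $\prod_{i=1}^d[0,\ell_i]$ is covered by $2^d$ translates of the box $\prod_i[0,z_i]$, where $z_i=\lfloor\ell_i/2\rfloor$. This box therefore contains an antichain $X$ with $|X|\ge2^{-d}w(Q)$. If $|X|=1$ there is nothing to prove. Otherwise, apply Proposition \ref{prop:antichain} to $X$ and $z+X$.
\end{proof}

\begin{rem}
On grids of dimension $d\ge2$, these $w(Q)$ HN types remain strictly finer than the rank invariant. Let $o$ be the least vertex and let $u\ne v$ cover it. The modules $\Int[\{o,u\}]\oplus\Int[\{o,v\}]$ and $\Int[\{o,u,v\}]\oplus\Int[\{o\}]$ from \cite[Theorem 3.5]{FJNT} have the same rank invariant. Along the central charge $\alpha$ of a chain through $o$, only the second has a factor of slope $\alpha(o)$.
\end{rem}

\section{HN types of ladder persistence modules}\label{sec:ladder}

We give $Q(\ell,m)$ the vertices $(x,r)$ with $0\le x\le\ell$ and $0\le r\le m$, and the edges $(x,r)\to(x+1,r)$ and $(x,r)\to(x,r-1)$. Thus row $0$ is at the bottom, and edges point right and down. An interval occupies consecutive rows and meets row $r$ in a segment $[a_r,b_r]\times\{r\}$, where
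\[
a_{r-1}\le a_r\le b_{r-1}\le b_r
\]
whenever both rows are occupied.

A ladder module is \textbf{nestfree} if neither of its two rows has a bar lying in the interior of another bar. Nestfree modules are interval-decomposable \cite[Theorem 5.3]{JNT}, so
\begin{equation}\label{eq:nf}
\Nnf(\ell)\le\Nint(Q(\ell,1)).
\end{equation}

\begin{proof}[Proof of Theorem B]
For $0\le j\le\ell$ and small $\eps>0$, let $\alpha_j(x,r)=r(j/2+\eps)-x$. These functions decrease strictly along rows, so they make every interval within one row stable. Let $I$ have bottom row $[c,d]$ and top row $[a,b]$, and take $j=(a-c)+(b-d)\in[0,\ell]$. When $\eps=0$, the two rows are stable with the same slope. Each nonempty up-set then has slope at most that of $I$, with equality only for unions of whole rows. The only such proper up-set is the bottom row, whose slope falls below that of $I$ when $\eps>0$. So $I$ is stable for small $\eps>0$, and Lemma \ref{lem:cover} gives the first assertion.

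For the second, define
\[
s(x,r)=r-2x,\qquad\beta(x,1)=\eps^x,\qquad\beta(x,0)=\eps^{-x-1},\qquad\alpha=s\beta,
\]
and use the slope $\mu(V)=\sum_v\alpha(v)\dim V_v/\sum_v\beta(v)\dim V_v$. The slope of a set of vertices is now a weighted average of $s$, so intervals within one row are again stable. Take $I$ as above. As $\eps\to0$, the weight of $(d,0)$ dominates and $\mu(I)\to-2d$. Let $U$ be a nonempty proper up-set of $I$.

If $(d,0)\notin U$, then $U$ lies in the top row to the right of column $d$, so $\mu(U)\le-2d-1$. If $(d,0)\in U$, consider the two rows of $I\setminus U$. On its bottom row we have $s\ge2-2d$. Its top row, if nonempty, begins at $(a,1)$ and has slope tending to $1-2a\ge1-2d$. So $\mu(I\setminus U)>\mu(I)$ for small $\eps$. In both cases $\mu(U)<\mu(I)$. Hence all intervals are stable for small $\eps$, and the proof of Lemma \ref{lem:cover} applies unchanged with $\beta$ held fixed.
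\end{proof}

\begin{rem}
Dynkin quivers show a similar contrast. A weighted slope making all indecomposables stable always exists \cite{CQZ}, but one of the form \eqref{eq:slope} need not \cite{Marczinzik}. From now on all slopes have the form \eqref{eq:slope}.
\end{rem}

\section{HN types on grids of fixed height}\label{sec:strip}

Theorem C follows by combining Lemma \ref{lem:cover} and \eqref{eq:nf} with Propositions \ref{prop:upper} and \ref{prop:lower} below.

\subsection{A small complete set of central charges}
Let $I$ be an interval which meets row $r_0$ and has top row $r_1$. Call an up-set $U\subset I$ \emph{glued above row $r_0$} if $(a_r,r-1)\in U$ implies $(a_r,r)\in U$ for all $r_0<r\le r_1$. If such a set contains a vertex $(x,r_0)$ with $x\le a_{r_0+1}$, then it contains all rows of $I$ above $r_0$.

\begin{lemma}\label{lem:glue}
Suppose that $\mu_\alpha(U)<\mu_\alpha(I)$ for every nonempty proper up-set $U$ which is glued above row $r_0$. Then for all large $H$, the interval $I$ is stable along
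\[
\alpha+H\sum_{r_0<r\le r_1}\big(\delta_{(a_r,r)}-\delta_{(a_r,r-1)}\big).
\]
\end{lemma}
\begin{proof}
The added function sums to $0$ on glued up-sets, including $I$, and to at most $-H$ on all other up-sets.
\end{proof}

The idea of the next construction is to make a single central charge handle blocks of about $\log\ell$ consecutive values of both $a_0$ and $a_1$. Different pairs of blocks are placed at widely separated scales, so that they do not interfere.

\begin{prop}\label{prop:upper}
There is a set of $O_m(\ell^m/\log\ell)$ central charges such that every interval of $Q(\ell,m)$ is stable along one of them.
\end{prop}
\begin{proof}
Intervals within one row are stable along $(x,r)\mapsto-x$. By induction on $m$, it suffices to treat intervals $I$ which meet all rows. The half-turn $\pi$ of the grid reverses the order, so $I$ is $\alpha$-stable if and only if $\pi(I)$ is stable along $-\alpha\circ\pi$. At the cost of a factor $2$, we may thus assume that row $0$ of $I$ is no longer than row $m$.

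Write $I_0=[c,d]\times\{0\}$ for row $0$, and put $I_+=I\setminus I_0$ and $a=a_1$. Then $|I_0|\le|I_+|$. Fix $a_2,\dots,a_m$, for which there are at most $(\ell+1)^{m-1}$ choices; if $m=1$, set $a_2=\ell$. By Lemma \ref{lem:glue}, it is enough to find $O_m(\ell/\log\ell)$ central charges such that each remaining $I$ satisfies, along one of them, the stability inequalities for up-sets glued above row $1$. Below, $\eps>0$ is sufficiently small in terms of $\ell$ and $m$.

All intervals with $c=a$ are handled by $\alpha(x,1)=\eps^x$, extended by zero. Indeed, a proper glued up-set $U$ omits $(a,1)$, so $\alpha(U)=O(\eps^{a+1})$ while $\alpha(I)\ge\eps^a$. Assume from now on that $c<a$.

\smallskip
\textbf{Step 1: parameters.} Let $P$ and $R$ be the powers of two with
\[
P\le a-c<2P\qquad\text{and}\qquad R\le|I_+|<2R.
\]
Since $a-c<|I_0|\le|I_+|$, we have $P\le R$ and $R<|I|<4R$. Put $k=1+\lfloor(\log P)/16\rfloor$. From $P\ge256^{2(k-1)}$ we get
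\begin{equation}\label{eq:k}
3(k-1)\,256^{k-1}\le P/8.
\end{equation}
Choose a multiple $z_0$ of $P$ with $c\le z_0<a$, and let
\[
\Delta=\Big\lfloor\frac{z_0-c}{k}\Big\rfloor-\Big\lfloor\frac{a-z_0-1}{k}\Big\rfloor,
\]
so that $|\Delta|<2P/k$. Our central charge will depend only on $P$, $R$, $\Delta$ and the residue of $z_0/P$ modulo $4$. Since $P\le R\le m(\ell+1)$, the number of possibilities is
\[
O\bigg(\sum_{P=2^i\le\ell}\frac{P}{1+\log P}\Big(1+\log\frac{m(\ell+1)}{P}\Big)\bigg)=O_m\Big(\frac{\ell}{\log\ell}\Big).
\]
To see the last estimate, split the sum at $P=\sqrt\ell$.

\smallskip
\textbf{Step 2: the central charge.} For each $z\in[0,\ell]$ with $z\equiv z_0\pmod{4P}$, call the set of integers in $(z-2P,z+2P]$ the \emph{window} of $z$. The windows are disjoint. For $0\le u<2P$, write $u=jk+i$ with $0\le i<k$ and set
\[
s(z-u)=3\eps^{2z+j-\Delta},\qquad t(z+1+u)=256^{-i}\eps^{2z+j}.
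\]
Let $t$ vanish on all other integers. Define $\Phi:\bbZ\to\bbR$ to be zero outside the windows, and on the window of $z$ let
\[
\Phi(x)=\begin{cases}\sum_{z-2P<y\le x}s(y)&\text{if }x<z,\\[2pt] 8P\sum_{x<y\le z+2P}t(y)&\text{if }x\ge z.\end{cases}
\]
Note that $\Phi(z\pm2P)=0$. Finally, put
\[
\alpha(x,0)=\Phi(x)-\Phi(x-1),\qquad\alpha(x,1)=R\,t(x)\ \text{ for }x\le a_2,
\]
and let $\alpha$ vanish at all other vertices.

\smallskip
\textbf{Step 3: estimates.} Both $c$ and $a$ lie in the window of $z_0$. Let $e=2z_0+\lfloor(a-z_0-1)/k\rfloor$ and $\sigma=t(a)$. Then $s(c)=3\eps^e$ and $256^{1-k}\eps^e\le\sigma\le\eps^e$. In later windows, all values of $s$, $t$ and $\Phi$ are $O(\eps^{e+1})$. Hence $t(a+u)\le256^{-u}\sigma$ for all $u\ge0$, and so
\begin{equation}\label{eq:tail}
\sum_{y\ge a+u}t(y)\le2\cdot256^{-u}\sigma.
\end{equation}
At most $k-1$ terms of the sum defining $\Phi(c-1)$ equal $3\eps^e$, and the others are $O(\eps^{e+1})$. Using \eqref{eq:k}, \eqref{eq:tail} and $d\ge a$, we obtain
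\begin{equation}\label{eq:ends}
0\le\Phi(c-1)\le P\sigma/4\qquad\text{and}\qquad0\le\Phi(d)\le P\sigma/16.
\end{equation}
Now $\alpha(I_0)=\Phi(d)-\Phi(c-1)$, while $R\sigma\le\alpha(I_+)\le\frac{129}{128}R\sigma$. Consequently $\lambda=\mu_\alpha(I)$ satisfies
\[
\sigma/8<\lambda<2\sigma.
\]

\textbf{Step 4: stability.} Put $\theta=\alpha-\lambda$. We make three claims.

(i) \emph{If $c\le x<a$, then $\theta([c,x]\times\{0\})>0$.} If $x<z_0$, then $\alpha\ge3\eps^e>\lambda$ at every vertex of this segment. If $x\ge z_0$, the segment has fewer than $2P$ vertices, and $\alpha$ sums over it to $\Phi(x)-\Phi(c-1)>7P\sigma$.

(ii) \emph{The sum of $\theta$ over each nonempty final segment of $I_0$ is negative.} For $x>a$, the value $\alpha(x,0)$ is either nonpositive or $O(\eps^{e+1})$, so $\theta(x,0)<0$. This settles the segments which begin to the right of $a$. By \eqref{eq:ends} we have $\theta(I_0)\le P\sigma/16-P\lambda<0$, and the other segments follow from this and (i).

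(iii) \emph{If a glued up-set $U$ omits $(a,1)$ and $U_+=U\cap I_+$ is nonempty, then $\theta(U_+)<0$.} This is clear if $\alpha(U_+)=0$. Otherwise the first vertex of $U$ in row $1$ is $(a+u,1)$ with $u\ge1$ and $a+u\le a_2$. As $U$ is glued, $|U_+|=|I_+|-u$. Since $|U_+|\ge1$, this gives $(u+1)|U_+|\ge|I_+|\ge R$. By \eqref{eq:tail},
\[
\mu_\alpha(U_+)\le2(u+1)256^{-u}\sigma\le\sigma/64<\lambda.
\]

Now let $U$ be a nonempty proper glued up-set. If $U$ omits $(a,1)$, then $\theta(U)<0$ by (ii) and (iii). If $U$ contains $(a,1)$, then it contains $I_+$ and $(a,0)$. Its complement in $I$ is therefore a segment as in (i), and again $\theta(U)<0$.
\end{proof}

\subsection{A packing lemma}
The logarithm in the lower bound comes from the following estimate. Its proof uses two familiar devices from the analysis of algorithms, namely randomly shifted dyadic intervals and heavy paths.

\begin{lemma}\label{lem:pack}
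Let $(p_c)$ and $(q_b)$ be two families of real numbers with $M\ge2$ members in total, and let $L\ge1$. Let $\mathcal T$ be a finite set of triples $(c,b,\lambda)$ with $q_b<\lambda<p_c$. Suppose that for each $(c,b,\lambda)\in\mathcal T$,
\begin{enumerate}
\item no other triple with first entry $c$ has last entry in $\big[\lambda,\lambda+\frac{\lambda-q_b}{L}\big)$, and
\item no other triple with second entry $b$ has last entry in $\big(\lambda-\frac{p_c-\lambda}{L},\lambda\big]$.
\end{enumerate}
Then $|\mathcal T|\le130\,LM\log M$.
\end{lemma}
\begin{proof}
The hypotheses are symmetric under reflection of $\bbR$. So we may assume that at least half of the triples satisfy $p_c-\lambda\ge\lambda-q_b$, and discard the others. Next, for each $b$, discard the remaining triple with least $\lambda$. For fixed $b$, the intervals in (2) belonging to the surviving triples are now pairwise disjoint and lie to the right of $q_b$.

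Translate the system of half-open dyadic intervals by a uniformly random element of $[0,2^J)$, with $J$ large. Given a triple, put $D=p_c-q_b$ and take the power of two lying in $[2D,4D)$. With probability at least $1/2$, some dyadic interval of that length contains both $q_b$ and $p_c$. We may therefore fix the translation and discard at most half of the remaining triples, so that for each survivor the smallest dyadic interval $Z$ containing $q_b$ and $p_c$ has length $|Z|<4D$. The set $\mathcal T'$ of survivors satisfies $|\mathcal T|\le4|\mathcal T'|+2M$.

For a dyadic interval $X$, let $X^-$ and $X^+$ be its left and right halves, and let $\nu(X)$ count the members of the two families which lie in $X$. A triple in $\mathcal T'$ has
\[
q_b\in Z^-,\qquad p_c\in Z^+,\qquad p_c-\lambda>|Z|/8,\qquad\lambda-q_b<|Z|/2.
\]
Assign to it the dyadic interval $Y\ni q_b$ with $|Y|/2<\lambda-q_b\le|Y|$. Then $Y\subset Z^-$ and $|Y|=2^{-k}|Z|$ for some $k\ge1$.

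Consider the triples with given $Z$ and $Y$. For fixed $c$, their last entries lie in an interval of length $2|Y|$, and by (1) they are more than $|Y|/(2L)$ apart. So there are at most $8L$ of them. For fixed $b$, their intervals from (2) are disjoint, longer than $|Z|/(8L)$, and contained in $(q_b,q_b+|Y|]$. So there are at most $8L\cdot2^{-k}$ of them. Therefore
\begin{equation}\label{eq:sum}
|\mathcal T'|\le8L\sum_Z\sum_{k\ge1}\ \sum_{\substack{Y\subset Z^-\\|Y|=2^{-k}|Z|}}\min\big(\nu(Z^+),2^{-k}\nu(Y)\big).
\end{equation}

For a dyadic interval $X$ with $u=\nu(X^+)$ and $v=\nu(X^-)$, put
\[
g(X)=\min(u,v),\qquad h(X)=(u+v)\log(u+v)-u\log u-v\log v,
\]
where $0\log0=0$. At each fixed length, $\sum\nu(X)\log\nu(X)$ lies between $0$ and $M\log M$. Telescoping over the lengths gives $\sum_Xh(X)\le M\log M$. For $u,v>0$ we have $h(X)=u\log(1+v/u)+v\log(1+u/v)$. It follows that $g(X)\le h(X)$ and that
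\begin{equation}\label{eq:entropy}
\sum_{k\ge1}\min(u,2^{-k}v)\le u\log(1+v/u)+2\min(u,v)\le3h(X).
\end{equation}
If $uv=0$, then $g(X)$, $h(X)$ and the left side of \eqref{eq:entropy} all vanish.

Given $Z$, let $Y_1=Z^-$ and let $Y_{j+1}$ be a half of $Y_j$ with the larger value of $\nu$. Then $\nu(Z^-)-\nu(Y_k)=\sum_{j<k}g(Y_j)$. Separating the term $Y=Y_k$, we bound the innermost sum in \eqref{eq:sum} by
\[
\min\big(\nu(Z^+),2^{-k}\nu(Z^-)\big)+2^{-k}\sum_{j<k}g(Y_j).
\]
By \eqref{eq:entropy}, the sum of this over $k$ is at most $3h(Z)+\sum_{j\ge1}2^{-j}g(Y_j)$. For each $j$, a given dyadic interval occurs as $Y_j$ for at most one $Z$. Hence $|\mathcal T'|\le8L\cdot4M\log M$, and the lemma follows.
\end{proof}

\subsection{The lower bound}
Assume $\ell\ge m+1$. Put $n=\lfloor(\ell+1)/(m+2)\rfloor$ and $L=\ell+m+1$, and consider the blocks of columns $W_r=\{rn,\dots,rn+n-1\}$ for $0\le r\le m+1$. For $r\le s$, an \textbf{$(r,s)$-route} is a sequence $\ba=(a_r,\dots,a_s)\in W_r\times\dots\times W_s$. It determines the set
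\[
\Gamma(\ba)=\bigcup_{r\le i<s}[a_i,a_{i+1}]\times\{i\},
\]
which is empty if $r=s$ and an interval otherwise. List its vertices as $v_1,\dots,v_N$, reading each row from left to right and starting with the lowest row. Note that $N\le L$. Call $j\in\{0,\dots,N\}$ a \emph{break} if $j=0$ or if $v_j$ ends its row, and call $j$ \emph{inner} otherwise.

Fix a central charge $\alpha$ and put $S_\lambda(j)=\sum_{i\le j}(\alpha(v_i)-\lambda)$. We say that the route is
\begin{itemize}
\item \emph{$\lambda$-forward} if $S_\lambda(j)\le0$ at all breaks and $S_\lambda(j)>0$ at all inner indices;
\item \emph{$\lambda$-backward} if the same inequalities hold for $S_\lambda(j)-S_\lambda(N)$;
\item \emph{balanced} if $r<s$ and it is $\lambda$-forward (equivalently, $\lambda$-backward) for its slope $\lambda=\mu_\alpha(\Gamma(\ba))$.
\end{itemize}
The values of $\lambda$ for which a given route is forward form an interval of $\bbR$. Each row of a $\lambda$-forward route ends at its first vertex where the running sum is nonpositive. Therefore \emph{a $\lambda$-forward $(r,s)$-route is determined by $a_r$ and $\lambda$}. The same statements hold for backward routes, with $a_s$ in place of $a_r$.

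Let $F_{r,s}$ and $G_{r,s}$ count the $(r,s)$-routes which are forward, respectively backward, for some $\lambda$. Let $B_{r,s}$ count the balanced ones.

\begin{lemma}\label{lem:routes}
The numbers $F_{r,s}$, $G_{r,s}$ and $B_{r,s}$ are $O_m(\ell^2\log\ell)$, uniformly in $\alpha$.
\end{lemma}
\begin{proof}
We have $F_{r,r}=G_{r,r}=n$. By induction on $s-r$, it suffices to prove for $r<s$ that
\begin{gather}
F_{r,s}\le\sum_{r<i\le s}B_{r,i},\qquad G_{r,s}\le\sum_{r\le i<s}B_{i,s},\label{eq:FG}\\
B_{r,s}\le F_{r,s-1}+G_{r+1,s}+260\,Ln\log(2n).\label{eq:B}
\end{gather}

Given a $\lambda$-forward route, decrease $\lambda$ until $S_\lambda$ first vanishes at some nonzero break. The route stays forward, and its initial part up to that break is balanced. This part determines both $a_r$ and the new value of $\lambda$, and hence the whole route. That proves the first inequality in \eqref{eq:FG}. For the second, increase $\lambda$ and use final parts.

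We turn to \eqref{eq:B}. For $c\in W_r$ and $b\in W_s$, define
\[
p_c=\min_{x\in W_r,\ x\ge c}\mu_\alpha([c,x]\times\{r\}),\qquad
q_b=\max_{x\in W_s,\ x\le b}\mu_\alpha([x,b]\times\{s-1\}).
\]
A balanced $(r,s)$-route is determined by the triple $(c,b,\lambda)$ consisting of its first entry, its last entry and its slope. The inequalities at inner indices give $q_b<\lambda<p_c$.

Suppose that two balanced routes differ only in their last entries $b'<b$, and have slopes $\lambda'$ and $\lambda$ respectively. Let the shorter one have $N'$ vertices. Since $\alpha-\lambda$ sums to zero over the longer one,
\[
N'(\lambda'-\lambda)=\sum_{b'<x\le b}\big(\lambda-\alpha(x,s-1)\big)\ge\lambda-q_b,
\]
and so
\begin{equation}\label{eq:gap}
\lambda'\ge\lambda+(\lambda-q_b)/L.
\end{equation}
Similarly, if they differ only in their first entries $c'>c$, then $\lambda'\le\lambda-(p_c-\lambda)/L$.

Group the balanced routes by their truncations $(a_r,\dots,a_{s-1})$, and mark in each group the route with the smallest last entry. The truncations are forward routes, so at most $F_{r,s-1}$ routes are marked. Likewise, group all balanced routes by $(a_{r+1},\dots,a_s)$ and mark in each group the one with the largest first entry. This marks at most $G_{r+1,s}$ more. We claim that the triples of the unmarked routes satisfy the hypotheses of Lemma \ref{lem:pack}, which then gives \eqref{eq:B}.

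Let $\ba$ be unmarked, with triple $(c,b,\lambda)$. Some balanced route has the same truncation $(a_r,\dots,a_{s-1})$ and a smaller last entry, and its slope $\lambda'$ satisfies \eqref{eq:gap}. The common truncation is forward at both $\lambda$ and $\lambda'$, hence throughout $[\lambda,\lambda']$. So any other balanced route with first entry $c$ and slope in $[\lambda,\lambda+(\lambda-q_b)/L)$ would also have this truncation. By \eqref{eq:gap}, its slope would be at least $\lambda+(\lambda-q_b)/L$ if its last entry were smaller than $b$, and less than $\lambda$ if its last entry were larger. Both are impossible, which proves hypothesis (1). Hypothesis (2) follows in the same way from backward routes.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\Nint(Q(\ell,m))=\Omega_m(\ell^m/\log\ell)$ and $\Nnf(\ell)=\Omega(\ell/\log\ell)$.
\end{prop}
\begin{proof}
Let $\ba$ be a $(0,m+1)$-route and put $\Gamma=\Gamma(\ba)$. The full subquiver on $\Gamma$ has type $\mathbb A$. Its sources are the first vertices of the rows, and its sinks are the last vertices. Put $M=\Int[\Gamma\setminus\{v_N\}]$ and $M'=\Int[\Gamma\setminus\{v_1\}]$, and consider the non-split exact sequence
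\begin{equation}\label{eq:mesh}
0\to M'\to E\to M\to0,\qquad E=\Int[\Gamma]\oplus\Int[\Gamma\setminus\{v_1,v_N\}].
\end{equation}
We check that it is almost split over this subquiver. The minimal presentation of $M$ maps the sum of the projectives at all sinks to the sum of the projectives at all sources. The Nakayama functor gives a surjection whose kernel has dimension vector $\udim M'$, so $\tau M\simeq M'$. By the Auslander-Reiten formula $\Ext^1(M,\tau M)$ is one-dimensional, so \eqref{eq:mesh} is the almost split sequence.

Say that $\alpha$ \emph{detects} $\ba$ if $\T E\alpha\ne\T{M'\oplus M}\alpha$. These HN types are the same over the grid as over the subquiver. The modules $E$ and $M'\oplus M$ are interval-decomposable and not isomorphic. When $m=1$ they are also nestfree, because in each row the two bars share the endpoint $a_1$. Thus, in either setting, a complete set must detect all $n^{m+2}$ routes. It remains to show that one central charge detects only $O_m(\ell^2\log\ell)$ of them.

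Suppose that $\alpha$ detects $\ba$. By Lemma \ref{lem:AR} there is a $\lambda$ with $\mu^+(M')<\lambda<\mu^-(M)$. Let $i$ be a break and $j$ an inner index. If $i<j$, then $\{v_{i+1},\dots,v_j\}$ supports a quotient of $M$. If $j<i$, then $\{v_{j+1},\dots,v_i\}$ supports a subrepresentation of $M'$. In both cases $S_\lambda(i)<S_\lambda(j)$. Cut the route at a break where $S_\lambda$ is largest. This yields an $r\in[0,m+1]$ such that $(a_0,\dots,a_r)$ is $\lambda$-backward and $(a_r,\dots,a_{m+1})$ is $\lambda$-forward.

Fix $r$ and $a_r$. The backward $(0,r)$-routes ending at $a_r$ occupy pairwise disjoint intervals of values of $\lambda$, and so do the forward $(r,m+1)$-routes starting at $a_r$. Two families of disjoint real intervals, of sizes $f$ and $g$, have at most $f+g$ intersecting pairs. So $\alpha$ detects at most $\sum_r(G_{0,r}+F_{r,m+1})$ routes, and Lemma \ref{lem:routes} completes the proof.
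\end{proof}

\section{HN types on large grids}\label{sec:large}

This section proves the two assertions of Theorem D.

\subsection{Planar grids}
For the upper bound, let $I$ have bottom row $r_0$. A proper up-set glued above row $r_0$ omits the vertex $v=(a_{r_0},r_0)$, so Lemma \ref{lem:glue} applies with $\alpha=\delta_v$. The resulting central charge depends only on the set of occupied rows and on the nondecreasing sequence $(a_r)$. By Lemma \ref{lem:cover},
\[
\Nint(Q(\ell,m))\le(m+1)^2\binom{\ell+m+1}{m+1}\le(\ell+m+1)^2\binom{\ell+m}{m}.
\]

For the lower bound, call a lattice path a \emph{staircase} if each of its steps goes right or up. Staircases in the grid are intervals, there are at least $\binom{\ell+m}{m}$ of them, and every interval inside a staircase is a staircase. By Lemma \ref{lem:dim}, it suffices to prove the following bound. The halving argument is modelled on Gusfield's bound for parametric shortest paths \cite{Gusfield}.

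\begin{lemma}
At most $2^{O(\log^2(\ell+m))}$ staircases are stable along any one central charge $\alpha$.
\end{lemma}
\begin{proof}
Extend $\alpha$ by zero to $\bbZ^2$. Given $\lambda$, the \emph{forward walk} from a vertex moves right when the sum of $\alpha-\lambda$ over the vertices visited so far is positive, and up otherwise. The \emph{backward walk} moves left when this sum is negative, and down otherwise. Call a staircase \emph{balanced} if, for $\lambda$ equal to its slope, it follows the forward walk from its first vertex. Equivalently, it follows the backward walk from its last vertex. Stable staircases are balanced, because the part preceding a step to the right is a quotient and the part preceding a step up is a subrepresentation.

Let $\kappa(T)$ be the largest number of distinct $T$-step walks of one kind from one vertex, as $\lambda$ varies. Each such walk occurs for an interval of values of $\lambda$. A balanced staircase from $u$ to $v$ with at most $2T$ steps is determined by the $T$-step forward walk from $u$ and the $T$-step backward walk from $v$, both taken at its slope. Overlaying two partitions of $\bbR$ into intervals, we see that there are at most $2\kappa(T)$ such staircases for given $u$ and $v$.

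Now take a forward walk from $u$ with $2T$ steps, not all to the right. There is a least $\lambda$ which produces it, and at this value some initial part with fewer than $2T$ steps is balanced with slope $\lambda$. That part determines the walk, and its last vertex has at most $3T^2$ possible positions. Backward walks are symmetric, so
\[
\kappa(2T)\le1+6T^2\kappa(T).
\]
Since $\kappa(1)\le2$, we get $\kappa(2^j)\le2^{O(j^2)}$. Take $j=\lceil\log(\ell+m)\rceil$ and sum over all pairs $u,v$ in the grid.
\end{proof}

\subsection{Cubes}
Let $Q$ be the grid on $\{0,\dots,n\}^d$ with the product order, and let all implied constants depend on $d$.

Each interval $I$ is stable along the function given by outdegree minus indegree in the full subquiver on $I$; this is the usual canonical weight. Indeed, its sum over an up-set $U$ is minus the number of edges from $I\setminus U$ to $U$. By Lemma \ref{lem:cover}, $\Nint(Q)$ is therefore at most the number of intervals. An interval is a difference of two up-sets of $Q_0$. An up-set is determined by its $(n+1)^{d-2}$ parallel planar slices, each of which has at most $4^{n+1}$ possibilities. Hence $\Nint(Q)\le2^{O(n^{d-1})}$.

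For the lower bound we construct a family of intervals, which we call \emph{combs}. Assume that $n$ is large, and write $|v|$ for the sum of the coordinates of $v$. Each comb contains the connected set
\[
\Sigma=\{v\in Q_0\mid v_1=0\text{ and }|v|\in\{n-1,n\}\},
\]
together with one \emph{tooth} for each $w\in(3\bbN)^{d-2}$ with $|w|\le n/3$. This tooth contains the vertices
\[
p_j=(j,\,n-|w|-j,\,w)\qquad\text{for }0\le j\le2\lfloor n/3\rfloor.
\]
For each odd $j$, it also contains either both meets $p_j\wedge p_{j\pm1}$ or both joins $p_j\vee p_{j\pm1}$. We take the meets when $j=1$ and choose freely otherwise. This gives $2^{\Omega(n^{d-1})}$ combs.

Each tooth is a staircase in its own plane, and so is convex. Comparable vertices of a comb differ by at most $2$ in each coordinate, so vertices of distinct teeth are incomparable. The vertices with $|v|=n+1$ are joins with $v_1\ge3$, so they lie above no vertex of $\Sigma$. It follows that every comb is an interval, and that it consists of $\Sigma$ with disjoint paths attached, each by a single edge at its vertex $p_1$.

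Fix $\alpha$, and let $J$ be an $\alpha$-stable interval of slope $\lambda$ inside some comb. Then $J$ meets each attached path in a subpath, possibly empty. There are $2^{O(n^{d-2}\log n)}$ possibilities in total for the set $J\cap\Sigma$, the positions of the ends of these subpaths, and the choices of meets or joins made at those ends. Every other choice which affects $J$ is made at some $p_j$ lying in $J$ together with both of its neighbours. If the neighbours are meets, then $p_j$ is maximal in $J$, so $\alpha(p_j)<\lambda$. If they are joins, then $p_j$ is minimal in $J$, so $\alpha(p_j)>\lambda$. All these choices are thus determined by the position of $\lambda$ among the values of $\alpha$, for which there are $O(n^d)$ possibilities. Lemma \ref{lem:dim} now gives
\[
\Nint(Q)\ge2^{\Omega(n^{d-1})-O(n^{d-2}\log n)}=2^{\Omega(n^{d-1})},
\]
which completes the proof of Theorem D.

\begin{rem}
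We have not determined the leading constants in Theorem C, nor the exact value of $\Nrk$ on grids. The constants in Proposition \ref{prop:upper} are large, so for ladders of moderate length the $\ell+1$ central charges of Theorem B are the better choice. Theorem D identifies the exponential growth rate $4$ for square grids but leaves a quasi-polynomial gap, and for $d\ge3$ it does not identify the constant in the exponent.
\end{rem}

\end{document}
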